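\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Sobolev inequalities on minimal submanifolds]
{A short proof of the $L^p$-Sobolev inequalities on minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^p$-Sobolev inequalities of
Balogh, Krist\'aly and Mester on minimal submanifolds of Euclidean space.
It uses a linear Neumann problem in place of optimal transport, and it gives
smaller constants for every $1<p<n$. For $p\ge2$ it gives the sharp
Aubin--Talenti constant in every codimension, a result recently obtained
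by Xu and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $m\ge1$ and $1<p<n$. Write $q=\frac p{p-1}$ and
$p^*=\frac{np}{n-p}$. We study the inequality
\begin{equation}\label{sob}
\|f\|_{L^{p^*}(\Sigma)}\le C\,\|\nabla f\|_{L^p(\Sigma)},
\qquad f\in C_c^\infty(\Sigma),
\end{equation}
on an $n$-dimensional minimal submanifold $\Sigma$ of $\R^{n+m}$.
Let $\omega_d$ be the volume of the unit ball of $\R^d$, with $\omega_0=1$,
and put
\[
D=n^{-1/p}\Big(\frac{p-1}{n-p}\Big)^{1/q},\qquad
\kappa_j=\frac{\omega_{n+j}\,\Gamma(\frac{n+j}q+1)}
              {\omega_j\,\Gamma(\frac jq+1)}\,
         \frac{\Gamma(\frac np)}{\Gamma(n)}\quad(j\ge0).
\]
The best constant for $\Sigma=\R^n$, found by Aubin \cite{Au} and Talenti
\cite{Ta}, is $AT(n,p)=D\kappa_0^{-1/n}$.

\subsection*{Known results}
Non-sharp forms of \eqref{sob} go back to Allard \cite{Al} and Michael and
Simon \cite{MS}. Brendle's isoperimetric inequality \cite{Br} and
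rearrangement give $C=AT(n,p)$ for $m\le2$. Han and Xu \cite{HX} extended
this to $m\le4$. In arbitrary codimension, Balogh, Krist\'aly and Mester
\cite[Theorems 1.1 and 1.2]{BKM} proved \eqref{sob}, for complete $\Sigma$
without boundary, with the constants
\begin{align*}
S(n,p)&=\frac{p^*}n\Big(1-\frac1n\Big)p^{-\frac1p}(2\pi)^{-\frac12}
\Big(\frac en\Big)^{\frac1q-\frac12}
\Big(\frac{\Gamma(n)}{\Gamma(n/p)}\Big)^{\frac1n}
&&\text{if }p\ge2,\\
\tilde S(n,m,p)&=\frac{p^*}n\Big(1-\frac1n\Big)p^{-\frac1p}q^{-\frac1q}\,
\kappa_m^{-1/n}
&&\text{if }p\le2.
\end{align*}
The first is independent of $m$ and asymptotically sharp as $n\to\infty$.
It was lowered to $AT(n,p)$ by Case and Mengesha \cite{CM} for $p=2$, and by
Xu and Zhu \cite{XZ} for all $2\le p<n$.

We prove the following statement. It contains both theorems of \cite{BKM}
and the Sobolev inequality of \cite{XZ}.

\begin{theorem}
Let $X\colon\Sigma\to\R^{n+m}$ be a smooth minimal immersion of an
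$n$-manifold without boundary, not necessarily complete. Then \eqref{sob}
holds with
\[
C=D\kappa^{-1/n},\qquad\text{where }\
\kappa=\begin{cases}\kappa_0&\text{if }p\ge2,\\
\kappa_m&\text{if }p\le2.\end{cases}
\]
Moreover, $C=AT(n,p)<S(n,p)$ if $p\ge2$, and $C<\tilde S(n,m,p)$ if $p\le2$.
\end{theorem}

For $p=2$ one has $\kappa_m=\kappa_0$, so the two cases agree. We do not
claim sharpness for $p<2$.

\subsection*{What is new}
The main contribution is the proof. Put $w=|f|^{-p/(n-p)}$. A linear Neumann
problem with weight $w^{-n}$ gives an inequality of Gagliardo--Nirenberg type
for $w$. We apply that inequality to $w+t$ and integrate over $t>0$, and the
result is \eqref{sob}. The integration loses nothing, because the Euclidean
extremals $w=a+b|x|^q$ remain extremals when a constant is added.

The proof in \cite{BKM} rests on a transport theorem for measures carried by
a submanifold. That theorem involves the Brenier--McCann theorem, Alexandrov
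second derivatives, a nonsmooth change of variables and the distributional
Laplacian. Two optimizations and a monotonicity theorem for Gamma quotients
then remove the dependence on $m$. The proof in \cite{XZ} uses the same
transport theory, together with Bernstein's theorem, a fibrewise comparison of
two kernels, and an approximation of immersions by embeddings. The proof in
\cite{CM} is specific to $p=2$ and requires solving a Yamabe-type problem.

None of these tools is needed here. Beyond calculus, we use the area formula
for $C^1$ maps and the classical solvability of the Neumann problem
(Lax--Milgram and Schauder theory; see \cite[Chapters 5 and 6]{GT}):

\begin{itemize}
\item[(N)] Let $\Omega$ be a compact connected Riemannian manifold with
nonempty smooth boundary and outer unit normal $\nu$. Let
$a\in C^\infty(\Omega)$ be positive and let $F\in C^1(\Omega)$. Then there is
a function $u$, of class $C^2$ up to the boundary, with
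\[
\dv(a\nabla u)=F\ \text{ in }\Omega,\qquad
\partial_\nu u=R\ \text{ on }\partial\Omega,\qquad
\text{where }R=\frac{\int_\Omega F}{\int_{\partial\Omega}a}.
\]
\end{itemize}

Several ingredients are borrowed. Combining a Neumann problem with a contact
set is Cabr\'e's form of the Alexandrov--Bakelman--Pucci method \cite{Ca}, and
the proof of Lemma~\ref{abp} is Brendle's normal-bundle argument
\cite{Br,BrLog}. In Lemma~\ref{kernel}, the kernel for $p<2$ is that of
\cite{BKM}. The kernel for $p\ge2$ is one of the two in \cite{XZ}, obtained
here by differentiation. The variable $w$ appears, for example, in \cite{BL}.
On $\R^n$, the intermediate inequality \eqref{gn} belongs to the family of
Del Pino and Dolbeault \cite{DD}.

\section{Two lemmas}

If $p\ge2$, the constant $C$ does not depend on $m$. In that case we assume
that $m$ is even, using the inclusion $\R^{n+m}\subset\R^{n+m+1}$ if
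necessary. We shall use the Beta integral
\begin{equation}\label{beta}
\int_{\R^d}(1+|z|^q)^{-\gamma}\,dz
=\frac{\omega_d\,\Gamma(\frac dq+1)\,\Gamma(\gamma-\frac dq)}{\Gamma(\gamma)},
\qquad \gamma>\frac dq .
\end{equation}

\begin{lemma}\label{kernel}
There is a Borel function $\rho\ge0$ on $[0,\infty)$ such that
\begin{equation}\label{rho}
\int_{\R^m}\rho(r^2+|v|^2)\,dv\le(1+r^q)^{-n}\ \text{ for all }r\ge0,
\qquad
\int_{\R^{n+m}}\rho(|y|^2)\,dy=\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $p\ge2$, so that $\alpha=q/2\le1$. For $s>0$ let
$g_j(s)=\big(-\frac1\pi\frac d{ds}\big)^j(1+s^\alpha)^{-n}$. Since
\[
-\frac d{ds}\,\frac{s^{-a}}{(1+s^\alpha)^{b}}
=\frac{a\,s^{-(a+1)}}{(1+s^\alpha)^{b}}
+\frac{b\alpha\,s^{-(a+1-\alpha)}}{(1+s^\alpha)^{b+1}},
\]
each $g_j$ is a finite positive combination of functions
$s^{-a}(1+s^\alpha)^{-b}$ with $a\ge0$ and $b>0$. Hence $g_j\ge0$ and
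$g_j(\infty)=0$. Set $g_j(0)=g_j(0+)\in[0,\infty]$. In polar coordinates,
\[
\int_{\R^2}g_{j+1}(s+|v|^2)\,dv=\pi\int_s^\infty g_{j+1}=g_j(s),
\qquad s\ge0 .
\]
So $\rho=g_{m/2}$ satisfies the first condition in \eqref{rho} with equality.
Its total integral is therefore $\int_{\R^n}(1+|z|^q)^{-n}dz=\kappa_0$.
The value $\rho(0)$ affects neither condition, and we reset it to $0$.

Suppose $p<2$. Let $\rho(s)=Z^{-1}(1+s^{q/2})^{-n-m/q}$, where
$Z=\int_{\R^m}(1+|v|^q)^{-n-m/q}dv$. The first condition follows from
$(r^2+|v|^2)^{q/2}\ge r^q+|v|^q$ and the substitution $v=(1+r^q)^{1/q}v'$.
The second follows from \eqref{beta} with $d=m$ and $d=n+m$.
\end{proof}

\begin{lemma}\label{abp}
Let $\Omega\subset\Sigma$ be a compact domain with smooth boundary. Suppose
that $u\in C^2(\Omega)$, a continuous function $h\ge0$ and a constant $R>0$
satisfy
\[
\Delta u\le nh\,(1+|\nabla u|^q)\ \text{ in }\Omega,\qquad
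\partial_\nu u=R\ \text{ on }\partial\Omega .
\]
Then $\displaystyle\int_{\{y\in\R^{n+m}:\,|y|<R\}}\rho(|y|^2)\,dy
\le\int_\Omega h^n$.
\end{lemma}

\begin{proof}
Let $\II$ be the second fundamental form. For $x$ in the interior of $\Omega$
and $v\in T_x^\perp\Sigma$, set
\[
\Phi(x,v)=\nabla u(x)+v\in\R^{n+m},\qquad
Q(x,v)=\nabla^2u(x)-\langle\II(x),v\rangle .
\]
Take local orthonormal tangent and normal frames $e_i$ and $\eta_k$, and write
$v=\sum v_k\eta_k$. Then $\partial_{v_k}\Phi=\eta_k$ and
$\langle\partial_{e_i}\Phi,e_j\rangle=Q_{ij}$. So $D\Phi$ is block triangular,
and $\det D\Phi=\det Q$.

Let $|y|<R$. The function $u-\langle y,X\rangle$ has positive outer normal
derivative on $\partial\Omega$, so it attains its minimum at an interior point
$x$. Its gradient vanishes there, so $v=y-\nabla u(x)$ is a normal vector. Its
Hessian there is $Q(x,v)$, so $Q(x,v)\ge0$. Thus the image of $\{Q\ge0\}$
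under $\Phi$ contains the ball $\{|y|<R\}$.

By minimality, $\tr Q=\Delta u$. On $\{Q\ge0\}$, the arithmetic--geometric
mean inequality therefore gives $0\le\det Q\le h^n(1+|\nabla u|^q)^n$. By the
area formula and \eqref{rho},
\[
\int_{|y|<R}\rho(|y|^2)\,dy
\le\int_\Omega h^n(1+|\nabla u|^q)^n
\Big(\int_{T_x^\perp\Sigma}\rho(|\nabla u|^2+|v|^2)\,dv\Big)
\le\int_\Omega h^n.\qedhere
\]
\end{proof}

\section{Proof of the theorem}

Let $f\in C_c^\infty(\Sigma)$, $f\not\equiv0$. We may assume that $\Sigma$ is
connected: since $p<p^*$, the $p$-th power of \eqref{sob} can be summed over
components. Fix a compact connected smooth domain $\Omega$ whose interior
contains the support of $f$. Its boundary is nonempty, because
$\Delta|X|^2=2n$.

Let $\beta=\frac p{n-p}$, and put $w=|f|^{-\beta}$ on $U=\{f\ne0\}$. Since
$n\beta=(\beta+1)p=p^*$,
\begin{equation}\label{wf}
w^{-n}=|f|^{p^*},\qquad w^{-n}|\nabla w|^p=\beta^p|\nabla f|^p .
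\end{equation}
For $t\ge0$, define the finite quantities
\[
M(t)=\int_U\frac1{(w+t)^{n}},\qquad
A(t)=\int_U\frac1{(w+t)^{n+1}},\qquad
B(t)=\int_U\frac{|\nabla w|^p}{(w+t)^{n+1}} .
\]
Let $c=1/(pq^{p-1})$, so that Young's inequality reads $ab\le ca^p+b^q$ for
$a,b\ge0$.

\subsection*{Step 1: the Neumann problem}
We claim that
\begin{equation}\label{gn}
c\,B(t)\ge\kappa^{p/n}M(t)^{-p/n}A(t)\qquad\text{for every }t>0 .
\end{equation}
Fix $t>0$, and let $\lambda>0$ satisfy $\lambda^pA(t)>cB(t)$. It suffices to
show that $\kappa\le\lambda^nM(t)$, since we may then let
$\lambda^p\downarrow cB(t)/A(t)$.

For $\eps>0$, define on $\Omega$ the functions
\[
w_\eps=t+(f^2+\eps)^{-\beta/2}\in C^\infty(\Omega),\qquad
F_\eps=n\lambda\,w_\eps^{-n-1}\big(1-c\lambda^{-p}|\nabla w_\eps|^p\big)
\in C^1(\Omega).
\]
We have $w_\eps\ge t$ and
$w_\eps^{-n}|\nabla w_\eps|^p\le\beta^p|\nabla f|^p$. As $\eps\to0$, on $U$ we
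have $w_\eps\to w+t$ and $\nabla w_\eps\to\nabla w$. Off $U$, and in
particular on $\partial\Omega$, we have $w_\eps=t+\eps^{-\beta/2}\to\infty$
and $\nabla w_\eps=0$. By dominated convergence,
\begin{equation}\label{lim}
\int_\Omega w_\eps^{-n}\to M(t),\qquad
\int_\Omega F_\eps\to n\lambda\big(A(t)-c\lambda^{-p}B(t)\big)>0,\qquad
\int_{\partial\Omega}w_\eps^{-n}\to0 .
\end{equation}
Use (N) to find $u=u_\eps$ with
\[
\dv(w_\eps^{-n}\nabla u)=F_\eps\ \text{ in }\Omega,\qquad
\partial_\nu u=R_\eps\ \text{ on }\partial\Omega .
\]
By \eqref{lim}, the constant $R_\eps$ tends to $+\infty$. Expanding the
divergence and applying Young's inequality, we get
\[
\frac{w_\eps\,\Delta u}{n\lambda}
=1+\Big\langle\frac{\nabla w_\eps}\lambda,\nabla u\Big\rangle
-c\,\Big|\frac{\nabla w_\eps}\lambda\Big|^p
\le1+|\nabla u|^q .
\]
For small $\eps$, Lemma~\ref{abp} with $h=\lambda/w_\eps$ now gives
\[
\int_{|y|<R_\eps}\rho(|y|^2)\,dy\le\lambda^n\int_\Omega w_\eps^{-n}.
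\]
Letting $\eps\to0$ yields $\kappa\le\lambda^nM(t)$. This proves \eqref{gn}.

\subsection*{Step 2: integration in $t$}
We have $M'=-nA$ and $M(\infty)=0$. Hence \eqref{wf}, Tonelli's theorem and
\eqref{gn} give
\[
c\beta^p\int_U|\nabla f|^p
=nc\int_0^\infty B\,dt
\ge-\kappa^{p/n}\int_0^\infty M^{-p/n}M'\,dt
=\frac n{n-p}\,\kappa^{p/n}M(0)^{1-p/n}.
\]
Here $M(0)^{1-p/n}=\|f\|_{L^{p^*}}^p$, and
\[
c\beta^p\,\frac{n-p}n=\frac1n\Big(\frac{p-1}{n-p}\Big)^{p-1}=D^p .
\]
So \eqref{sob} holds with $C=D\kappa^{-1/n}$.

\subsection*{Step 3: comparison with the constants of \cite{BKM}}
Put
\[
\theta=\frac{n-1}{n^{1/q}(n-p)^{1/p}},\qquad
\phi(s)=\Big(\frac es\Big)^s\,\Gamma(s+1).
\]
Then $\frac{p^*}n(1-\frac1n)p^{-1/p}q^{-1/q}=\theta D$. Using
$\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$, we obtain
\[
\tilde S(n,m,p)=\theta\,D\kappa_m^{-1/n},\qquad
S(n,p)=\theta\Big(\frac{\phi(n/q)}{\phi(n/2)}\Big)^{1/n}D\kappa_0^{-1/n}.
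\]
Since $n-1=\frac nq+\frac{n-p}p$, the weighted arithmetic--geometric mean
inequality gives $\theta>1$. Convexity of $\log\Gamma$ gives
$(\log\Gamma)'(s+1)\ge\log\Gamma(s+1)-\log\Gamma(s)=\log s$, which says that
$(\log\phi)'\ge0$. Thus $\phi(n/q)\ge\phi(n/2)$ when $p\ge2$. Both strict
inequalities follow, and the theorem is proved. \qed

\begin{remark}
Steps 1 and 2 use nothing about $\rho$ and $\kappa$ except \eqref{rho}. This
also gives a codimension-free constant for $1<p<2$, where $\tilde S(n,m,p)$
depends on $m$. Take $m$ even, and run the first construction in
Lemma~\ref{kernel} from $g_0(s)=(1+s)^{-nq/2}$. All the $g_j$ are positive
and vanish at infinity, and $g_0(r^2)\le(1+r^q)^{-n}$ because $q>2$. Hence
\eqref{sob} holds in every codimension with
\[
C=D\Big(\int_{\R^n}(1+|z|^2)^{-nq/2}dz\Big)^{-1/n}
=\frac D{\sqrt\pi}
\Big(\frac{\Gamma(nq/2)}{\Gamma(n(q-1)/2)}\Big)^{1/n}.
\]
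\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} W.~K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{Au} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de
Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BKM} Z.~M. Balogh, A.~Krist\'aly and \'A.~Mester,
\emph{$L^p$-Sobolev inequalities on minimal submanifolds}, arXiv:2412.08408.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux, \emph{From Brunn--Minkowski to sharp
Sobolev inequalities}, Ann. Mat. Pura Appl. \textbf{187} (2008), 369--384.

\bibitem{Br} S.~Brendle, \emph{The isoperimetric inequality for a minimal
submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021),
595--603.

\bibitem{BrLog} S.~Brendle, \emph{The logarithmic Sobolev inequality for a
submanifold in Euclidean space}, Comm. Pure Appl. Math. \textbf{75} (2022),
449--454.

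\bibitem{Ca} X.~Cabr\'e, \emph{Elliptic PDE's in probability and geometry:
symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst.
\textbf{20} (2008), 425--457.

\bibitem{CM} J.~S. Case and D.~Mengesha, \emph{The sharp
$L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem{DD} M.~Del Pino and J.~Dolbeault, \emph{The optimal Euclidean
$L^p$-Sobolev logarithmic inequality}, J. Funct. Anal. \textbf{197} (2003),
151--161.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem{HX} B.-X. Han and Z.-F. Xu, \emph{Optimal transport and the ABP
method in higher codimension}, arXiv:2608.27248.

\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value
inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math.
\textbf{26} (1973), 361--379.

\bibitem{Ta} G.~Talenti, \emph{Best constant in Sobolev inequality},
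Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\bibitem{XZ} Z.-F. Xu and Z.-N. Zhu, \emph{Sharp Sobolev inequalities on
minimal immersions via optimal transport}, arXiv:2610.13052.

\end{thebibliography}

\end{document}
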